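\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Rainbow triangles in three-colored graphs:\\ small orders and sharp stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F(n)$ be the largest number of rainbow triangles in a $3$-edge-coloring of $K_n$.
Erd\H os and S\'os conjectured a recurrence for $F(n)$, which comes from blowing up a properly colored $K_4$.
Balogh, Hu, Lidick\'y, Pfender, Volec and Young proved it for large $n$ and for powers of $4$, and conjectured that every extremal coloring, of any order, is such a blow-up.
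We disprove the latter conjecture, and we prove the recurrence for all $n\le16$.
For large $n$ we strengthen their structure theorem to a linear stability theorem with a sharp constant.
In particular, the best coloring that is not a blow-up has $F(n)-(1/3+o(1))n$ rainbow triangles.
\end{abstract}

\section{Introduction}

Throughout, a \emph{coloring} is a $3$-edge-colored complete graph. A triangle is \emph{rainbow} if it uses all three colors. We write $F(G)$ for the number of rainbow triangles in a coloring $G$, and $F(n)$ for the maximum of $F(G)$ over colorings on $n$ vertices. Colorings attaining the maximum are \emph{extremal}. The following problem of Erd\H os and S\'os is recorded in~\cite{EH}.

\begin{conjecture}\label{conj:ES}
If $n\ge3$ and $a,b,c,d$ are integers with sum $n$ that differ by at most one, then
\[
F(n)=F(a)+F(b)+F(c)+F(d)+abc+abd+acd+bcd .
\]
\end{conjecture}

The right-hand side is a lower bound, by the next construction.

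\begin{construction}\label{con}
Take classes of sizes $a,b,c,d$ as above, one for each vertex of a properly $3$-edge-colored $K_4$. Give all edges between two classes the color of the corresponding edge of the $K_4$, and color each class extremally.
\end{construction}

Splitting the classes in the same way, again and again, until they have at most two vertices gives the \emph{iterated blow-ups}. Let $f(n)$ be their number of rainbow triangles. Conjecture~\ref{conj:ES} says that $F(n)=f(n)$ for all $n$. Balogh, Hu, Lidick\'y, Pfender, Volec and Young~\cite{BHLPVY} proposed a stronger statement.

\begin{conjecture}\label{conj:B}
Every extremal coloring arises from Construction~\ref{con}.
\end{conjecture}

Using flag algebras and stability arguments, they obtained the following results.

\begin{theorem}[\cite{BHLPVY}]\label{thm:B}
\leavevmode
\begin{enumerate}
\item[(a)] There is $n_0$ such that Conjectures~\ref{conj:ES} and~\ref{conj:B} hold for $n>n_0$. They also hold when $n$ is a power of $4$.
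\item[(b)] $F(n)\le(n^3-n)/15$ for all $n$, and $F(n)=(1/15+o(1))n^3$.
\item[(c)] If a sequence of colorings has order $n\to\infty$ and $(1/15+o(1))n^3$ rainbow triangles, then it has the same limiting subgraph densities as the iterated blow-ups on $4^k$ vertices.
\end{enumerate}
\end{theorem}

We improve part~(a) for small and for large $n$. Our first theorem fills the gap between the orders $4$ and $16$.

\begin{theorem}\label{thm:small}
Conjecture~\ref{conj:ES} holds for all $n\le16$. That is,
\[
\begin{array}{c|cccccccccccccc}
n&3&4&5&6&7&8&9&10&11&12&13&14&15&16\\\hline
F(n)&1&4&7&12&20&32&45&62&84&112&142&178&221&272
\end{array}
\]
\end{theorem}

The structural half of Theorem~\ref{thm:B}(a), on the other hand, does not extend to all $n$.

\begin{theorem}\label{thm:false}
Conjecture~\ref{conj:B} is false for $n=6,7,8$. Moreover, whenever $5\cdot4^k<n<9\cdot4^k$ for some integer $k\ge0$, there is an extremal coloring on $n$ vertices that is not an iterated blow-up.
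\end{theorem}

For large $n$ we pass from extremal colorings to all colorings. Let $\dist(G)$ be the least number of edges that must be recolored to turn $G$ into a blow-up of the properly colored $K_4$. Here the four classes must have at least $n/5$ vertices each, and their insides may be colored arbitrarily.

\begin{theorem}\label{thm:stab}
There is $c>0$ such that every coloring $G$ of sufficiently large order $n$ satisfies
\[
F(G)\le F(n)-cn\dist(G).
\]
Moreover, for every $\eps>0$ there is $\delta>0$ such that, if $n$ is sufficiently large and $F(G)\ge F(n)-\delta n^2$, then
\[
F(G)\le F(n)-\left(\tfrac13-\eps\right)n\dist(G).
\]
\end{theorem}

The constant $1/3$ is best possible.

\begin{corollary}\label{cor:gap}
The maximum of $F(G)$ over $n$-vertex colorings with $\dist(G)>0$ is $F(n)-(1/3+o(1))n$.
\end{corollary}

We do not prove Conjecture~\ref{conj:ES} in full. It remains open for those $17\le n\le n_0$ that are not powers of $4$, and we give no value for $n_0$. Theorems~\ref{thm:small} and~\ref{thm:false} are independent of~\cite{BHLPVY} and need no computer. Theorem~\ref{thm:stab} relies on Theorem~\ref{thm:B}(b) and~(c).

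Sporadic small extremal graphs also occur in other problems with an iterated construction. Lidick\'y, Mattes and Pfender~\cite{LMP} found that the M\"obius ladder on eight vertices maximizes the number of induced $5$-cycles. The ordered analogue of Conjecture~\ref{conj:ES}, due to Erd\H os and Hajnal, was recently proved for all $n$ by Hou and Zhao~\cite{HZ} with computer assistance. For rainbow triangles in graphs with a given number of edges in each color, see Chao and Yu~\cite{CY} and Balogh, Bradshaw, Garcia and Lidick\'y~\cite{BBGL}.

Our counting for small $n$ is an exact finite form of a four-vertex computation in Razborov's flag algebras~\cite{R}, combined with parity. The recoloring and duplication steps for large $n$ are standard in the stability method and follow those in~\cite{BHLPVY}.

\section{Notation}

We write $\chi(uv)$ for the color of $uv$. For a color $i$, let $N_i(u)$ be the set of vertices joined to $u$ in color $i$, and let $d_i(u)=|N_i(u)|$. A vertex $w$ \emph{distinguishes} two other vertices $u,v$ if $\chi(uw)\ne\chi(vw)$.

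Given an edge $uv$, name the colors $r,g,b$ so that $\chi(uv)=r$, and let $n_{ij}=|N_i(u)\cap N_j(v)|$. Put
\begin{align*}
x&=n_{gb}+n_{bg},& y&=n_{rg}+n_{rb}+n_{gr}+n_{br},& z&=n_{gg}+n_{bb},\\
\gamma_1&=n_{gb}-n_{bg},& \gamma_2&=n_{gr}+n_{rb}-n_{rg}-n_{br},& \beta_1&=n_{gg}-n_{bb},\\
&&\beta_2&=n_{rg}+n_{gr}-n_{rb}-n_{br},\\
&&\alpha&=n_{rg}+n_{rb}-n_{gr}-n_{br},
\end{align*}
and $\xi=4(n-1)-6x-3y-6z$. Then $n_{rr}=n-2-x-y-z$. Exchanging $u$ with $v$, or $g$ with $b$, changes none of $x,y,z,\alpha^2,\beta_i\beta_j,\gamma_i\gamma_j$. So these are functions of the edge. Writing $\Delta=d_g-d_b$, we have
\begin{equation}\label{eq:deg}
\begin{aligned}
3\bigl(d_r(u)+d_r(v)\bigr)&=\xi+2(n-1),& d_r(u)-d_r(v)&=\alpha,\\
\Delta(u)+\Delta(v)&=2\beta_1+\beta_2,& \Delta(u)-\Delta(v)&=2\gamma_1+\gamma_2 .
\end{aligned}
\end{equation}
In Sections~\ref{sec:count} and~\ref{sec:small}, a sum without a range runs over all edges. If $U$ is the number of triangles with exactly two colors, then
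\begin{equation}\label{eq:first}
\sum x=3F(G),\qquad \sum y=2U,\qquad \sum z=U .
\end{equation}

\section{Outline of the proofs}

For Theorem~\ref{thm:small} we count configurations on four vertices in two ways. This gives four identities and one inequality, each a sum over the edges of a quadratic expression in the $n_{ij}$. Suitable combinations split into a polynomial in $x,y,z$ and a positive definite form in the differences $\alpha,\beta_i,\gamma_i$. The polynomial is negative only at a few integer points. At those points parity prevents the differences from vanishing, and the form makes up the deficit.

Theorem~\ref{thm:false} follows by comparing these exact values with colorings that consist of two red cliques.

For Theorem~\ref{thm:stab}, we first show that a vertex lying in almost $n^2/5$ rainbow triangles behaves like a vertex of the construction. In particular, it sees the three colors almost equally often inside its own class. A wrongly colored edge between two such vertices therefore loses about $n/2$ rainbow triangles and gains only about $n/6$.

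\section{Double counting}\label{sec:count}

For each edge define
\begin{align*}
I&=2x^2+y^2+6z^2+8z(x+y)-4x-4y-8(n-2)z+\alpha^2+2\beta_1^2+\beta_2^2+2\gamma_1^2+\gamma_2^2,\\
P_1&=\xi x-\gamma_1(2\gamma_1+\gamma_2),\\
P_2&=\xi(y+z)-3\alpha^2-3\beta_1(2\beta_1+\beta_2),\\
P_3&=-\xi(y+4z)+3\alpha^2+3\beta_2(2\beta_1+\beta_2)+3\gamma_2(2\gamma_1+\gamma_2),\\
J&=x(3y-2x+4)-\gamma_1(2\gamma_1-\gamma_2).
\end{align*}

\begin{lemma}\label{lem:id}
In every coloring, $\sum I=\sum P_1=\sum P_2=\sum P_3=0$ and $\sum J\ge0$.
\end{lemma}

\begin{proof}
\emph{The identity for $I$.} We have
\begin{align*}
\sum_{i\ne j}n_{ij}^2&=\tfrac12(x^2+\gamma_1^2)+\tfrac14(y^2+\alpha^2+\beta_2^2+\gamma_2^2),&
\sum_{i\ne j}n_{ii}n_{jj}&=2n_{rr}z+\tfrac12(z^2-\beta_1^2).
\end{align*}
Hence $I/4=\sum_{i\ne j}n_{ij}(n_{ij}-1)-\sum_{i\ne j}n_{ii}n_{jj}$. Consider the $4$-cycles $uwvw'$ with $\chi(uw)=\chi(uw')\ne\chi(vw)=\chi(vw')$. The first term counts each of them twice at the diagonal $uv$, and the second counts each twice at the diagonal $ww'$.

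\emph{The identity for $P_1$.} Fix a vertex $u$. For distinct colors $i,j$, the number of edges of the third color between $N_i(u)$ and $N_j(u)$ is symmetric in $i$ and $j$. Multiplying it by $d_i(u)-d_j(u)$ and summing over ordered pairs $(i,j)$ therefore gives $0$. Count each edge at its end $v\in N_i(u)$. Then the ordered pair $(u,v)$ contributes
\[
(d_r(u)-d_g(u))n_{gb}+(d_r(u)-d_b(u))n_{bg}
=\tfrac x2\bigl(3d_r(u)-n+1\bigr)-\tfrac{\gamma_1}2\Delta(u).
\]
By~\eqref{eq:deg}, the pairs $(u,v)$ and $(v,u)$ together contribute $P_1/2$.

\emph{The identities for $P_2$ and $P_3$.} Now take the edges of color $i$ between $N_i(u)$ and $N_j(u)$. Count them at their ends in $N_i(u)$, and subtract the count at their ends in $N_j(u)$. Multiply this zero by $d_i(u)$ or by $d_j(u)$, and sum over $(i,j)$. The contributions of $(u,v)$ are, respectively,
\begin{gather*}
d_r(u)(n_{gr}+n_{br})-d_g(u)n_{gg}-d_b(u)n_{bb},\\
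d_g(u)n_{gr}+d_b(u)n_{br}-d_r(u)z .
\end{gather*}
Add the contributions of $(v,u)$. Use~\eqref{eq:deg} together with
\[
n_{gr}+n_{br}=\tfrac{y-\alpha}2,\quad n_{rg}+n_{rb}=\tfrac{y+\alpha}2,\quad
n_{gr}-n_{br}=\tfrac{\beta_2+\gamma_2}2,\quad n_{rg}-n_{rb}=\tfrac{\beta_2-\gamma_2}2 .
\]
The totals are $\frac16P_2+\frac{n-1}3(y-2z)$ and $\frac1{12}P_3+\frac{n-1}3(y-2z)$. Since $\sum(y-2z)=0$ by~\eqref{eq:first}, both identities follow.

\emph{The inequality for $J$.} We have
\[
J=n_{gb}\bigl(3y+\gamma_2-4(n_{gb}-1)\bigr)+n_{bg}\bigl(3y-\gamma_2-4(n_{bg}-1)\bigr),
\]
where $3y+\gamma_2=4(n_{gr}+n_{rb})+2(n_{rg}+n_{br})$. Thus $\sum J$ is the total of the following weights. For each rainbow triangle $uvw$, each of its edges $uv$, and each vertex $w'$ outside the triangle, the edge gives $w'$
\begin{itemize}
\item weight $-4$ if $\chi(w'u)=\chi(wu)$ and $\chi(w'v)=\chi(wv)$; we then call $w'$ a \emph{copy} of $w$;
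\item weight $4$ or $2$ if exactly one of $w'u,w'v$ has the color of $uv$; if, say, $w'v$ does, the weight is $4$ when $\chi(w'u)=\chi(wu)$, and $2$ otherwise;
\item weight $0$ in all other cases.
\end{itemize}
Fix the triangle and $w'$. Then $w'$ is a copy of at most one of $u,v,w$. Suppose it is a copy of $w$. According as $ww'$ has the color of $wv$, $wu$ or $uv$, the edges $wu$ and $wv$ give it the weights $(4,0)$, $(0,4)$ or $(2,2)$. So the total weight of $w'$ is always nonnegative.
\end{proof}

We use two combinations of these relations. Put
\begin{align*}
Q_1&=756x^2+117y^2+468z^2+36xy+1152xz+900yz,\\
Q_2&=694x^2+99y^2+468z^2+69xy+1140xz+864yz,\\
S_1&=117\alpha^2+348\beta_1^2-84\beta_1\beta_2+87\beta_2^2+492\gamma_1^2-84\gamma_1\gamma_2+87\gamma_2^2,\\
S_2&=99\alpha^2+300\beta_1^2-96\beta_1\beta_2+93\beta_2^2+438\gamma_1^2-49\gamma_1\gamma_2+93\gamma_2^2 .
\end{align*}

\begin{corollary}\label{cor:master}
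Let $N=n-1$ and $(K_1,L_1)=(264N+720,\,816N)$, $(K_2,L_2)=(256N+620,\,768N)$. For $s=1,2$, every coloring $G$ on $n$ vertices satisfies
\[
\sum(Q_s+S_s)\le 3K_sF(G)+L_sU .
\]
\end{corollary}

\begin{proof}
Expanding gives
\begin{align*}
144I-66P_1-10P_2-19P_3-36J&=Q_1+S_1-K_1x+(36N-576)y+(1152-888N)z,\\
144I-64P_1-2P_2-17P_3-11J&=Q_2+S_2-K_2x+(60N-576)y+(1152-888N)z .
\end{align*}
Sum over the edges and apply Lemma~\ref{lem:id} and~\eqref{eq:first}.
\end{proof}

\begin{lemma}\label{lem:parity}
The forms $S_1$ and $S_2$ are nonnegative. Under the stated conditions they have the following lower bounds.
\[
\begin{array}{l|cc}
\text{condition}&S_1&S_2\\\hline
x\text{ odd}&492&438\\
y=0,\ z\text{ odd}&348&300\\
z=0,\ y\text{ odd}&291&285\\
z=0,\ y\text{ odd},\ x\text{ odd}&699&674\\
z=0,\ y\equiv2\pmod 4&348&372\\
z=0,\ y\equiv2\pmod 4,\ x\text{ odd}&672&712
\end{array}
\]
\end{lemma}

\begin{proof}
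Each form is a sum of positive definite forms in $\alpha$, in $(\beta_1,\beta_2)$ and in $(\gamma_1,\gamma_2)$. Modulo $2$ we have $\gamma_1\equiv x$, $\beta_1\equiv z$ and $\alpha\equiv\beta_2\equiv\gamma_2\equiv y$. If $y=0$ then $\alpha=\beta_2=\gamma_2=0$, and if $z=0$ then $\beta_1=0$. If $y\equiv2\pmod4$, then one of $\alpha,\beta_2,\gamma_2$ has absolute value at least $2$, since otherwise all three vanish and $y=4n_{rg}$.

The $\gamma$-part exceeds $1700$ when $|\gamma_1|\ge2$. When $|\gamma_1|\le1$, its least value for given $|\gamma_1|$ and $|\gamma_2|$ increases with $|\gamma_2|$. For $|\gamma_1|=1$ and $|\gamma_2|=0,1,2$, these values are $492,495,672$ in $S_1$ and $438,482,712$ in $S_2$. Adding the other two parts gives the table.
\end{proof}

\section{Proof of Theorem~\ref{thm:small}}\label{sec:small}

Suppose that $s\in\{1,2\}$ and that the numbers $A,B,C,D$ satisfy $A>K_s$ and $2B+C=L_s$. Let
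\[
R(x,y,z)=Q_s-Ax-By-Cz+D .
\]
If $R+S_s\ge0$ on every edge, then Corollary~\ref{cor:master} and~\eqref{eq:first} give
\begin{equation}\label{eq:bound}
F(G)\le\frac{D\binom n2}{3(A-K_s)} .
\end{equation}
We choose the parameters as follows. The last column is the right-hand side of~\eqref{eq:bound}.
\[
\begin{array}{r|c|rrrr|l}
n&s&A&B&C&D&\text{bound}\\\hline
5&1&3792&168&2928&4768&47680/6048<8\\
6&1&4848&264&3552&7296&109440/8424<13\\
7&1&5142&525&3846&8472&177912/8514<21\\
9&1&7032&552&5424&16032&577152/12600<46\\
10&2&6758&711&5490&16092&724140/11502<63\\
11&2&7464&819&6042&19844&1091420/12852<85\\
13&2&9339&801&7614&31058&2422524/16941<143\\
14&2&9811&969&8046&34596&3148236/17589<179\\
15&1&11022&1278&8868&41880&4397400/19818<222
\end{array}
\]
Appendix~\ref{app} lists all triples of nonnegative integers with $x+y+z\le n-2$ and $R(x,y,z)<0$. For each of them, Lemma~\ref{lem:parity} gives $S_s\ge-R$. So~\eqref{eq:bound} applies, and $F(n)\le f(n)$ for the nine orders in the table.

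The orders $n\le4$ are trivial. Averaging over vertex deletions gives $F(n)\le\frac n{n-3}F(n-1)$. Hence
\[
F(8)\le\tfrac85\cdot20=32,\qquad F(12)\le\tfrac{12}9\cdot84=112,\qquad F(16)\le\tfrac{16}{13}\cdot221=272 .
\]
The iterated blow-ups attain all these bounds.\qed

\section{Extremal graphs}

\begin{proof}[Proof of Theorem~\ref{thm:false}]
Take two disjoint red cliques, and color the edges between them green or blue. A triangle is rainbow exactly when it consists of a green and a blue edge at a common vertex, together with the red edge closing them. So there are $\sum_v d_{\rm green}(v)\,d_{\rm blue}(v)$ rainbow triangles. We choose the cliques and the green graph as follows.
\[
\begin{array}{c|c|l|l}
n&\text{cliques}&\text{green graph}&\text{rainbow triangles}\\\hline
6&3+3&\text{a perfect matching}&6\cdot2=12\\
7&3+4&\text{a Hamiltonian path}&3\cdot4+4\cdot2=20\\
8&4+4&\text{a Hamiltonian cycle}&8\cdot4=32
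\end{array}
\]
By Theorem~\ref{thm:small} these colorings are extremal. Two vertices in the same clique have different green neighborhoods, and two vertices in different cliques are distinguished by every other vertex. But for $n=6,7,8$, Construction~\ref{con} has a class of size two, and no vertex distinguishes its members. Hence Conjecture~\ref{conj:B} fails for these $n$.

Now let $5\cdot4^k<n<9\cdot4^k$. If $F(n)>f(n)$, then no iterated blow-up is extremal and we are done. Otherwise take an iterated blow-up. Its $4^k$ classes at depth $k$ differ in size by at most one, so one of them has $6$, $7$ or $8$ vertices. Recolor that class as above. The result is still extremal.

It remains to see that the result is not an iterated blow-up with other classes. Consider a balanced blow-up of the properly colored $K_4$ on $m\ge4$ vertices. Two vertices in one class are distinguished by at most $\lceil m/4\rceil-2$ vertices. Two vertices in different classes are distinguished by at least $m-2\lceil m/4\rceil>\lceil m/4\rceil-2$ vertices. So the coloring determines the classes. Applying this $k$ times leads to the recolored class, which is not an iterated blow-up.
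\end{proof}

\section{Proof of Theorem~\ref{thm:stab}}

Identify the colors with the nonzero elements of $\Gamma=\mathbb Z_2^2$. A triangle is then rainbow if and only if its colors sum to $0$. Given a partition $(X_i)_{i\in\Gamma}$, an edge between distinct classes $X_i$ and $X_j$ is \emph{funky}, in the terminology of~\cite{BHLPVY}, if its color is not $i+j$. Thus $\dist(G)$ is the least number of funky edges over all partitions whose classes have size at least $n/5$.

In this section $G$ runs through a sequence of colorings of order $n\to\infty$. The sequence is \emph{near-extremal} if $F(G)=(1/15+o(1))n^3$.

\begin{lemma}\label{lem:part}
If $G$ is near-extremal, then it has a partition with $o(n^2)$ funky edges in which every class has $(1/4+o(1))n$ vertices. Each $G[X_i]$ is near-extremal.
\end{lemma}

\begin{proof}
Let $Z=(z_i)_{i\in\Gamma}$ be a quadruple of vertices. Define the disjoint sets
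\[
Z_i=\{v:\chi(vz_j)=i+j\text{ for all }j\ne i\},
\]
and let $g(Z)$ be the number of non-funky edges between different sets $Z_i$. For a random $Z$, every moment of $g(Z)/n^2$ is, up to $o(1)$, a linear combination of subgraph densities. By Theorem~\ref{thm:B}(c), $g(Z)/n^2$ therefore has the same limiting distribution as in the iterated blow-ups. That distribution has an atom at $3/8$.

Hence some $Z$ has $g(Z)\ge(3/8-o(1))n^2$. Since $g(Z)\le\sum_{\{i,j\}}|Z_i||Z_j|\le3n^2/8$, each $Z_i$ has $(1/4+o(1))n$ vertices and only $o(n^2)$ edges between these sets are funky. Distribute the remaining $o(n)$ vertices arbitrarily.

There are $(1/16+o(1))n^3$ rainbow triangles meeting more than one class, so the classes contain $(1/240+o(1))n^3$ in total. By Theorem~\ref{thm:B}(b), each contains at most $(1/960+o(1))n^3$. So all four are near-extremal.
\end{proof}

For a map $\varphi$ from the vertices to the colors, let $t(\varphi)$ be the number of edges $uw$ with $\chi(uw)=\varphi(u)+\varphi(w)$. This is the number of rainbow triangles at a new vertex that is joined to each $u$ in color $\varphi(u)$.

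\begin{lemma}\label{lem:vertex}
Let $G$ be near-extremal, with a partition as in Lemma~\ref{lem:part}. Then $t(\varphi)\le(1/5+o(1))n^2$. If $t(\varphi)=(1/5+o(1))n^2$, then there is an index $i$, possibly depending on $n$, such that
\begin{enumerate}
\item[(i)] for each $j\ne i$, we have $\varphi(u)=i+j$ for all but $o(n)$ vertices $u\in X_j$;
\item[(ii)] $\varphi$ takes each color on $(1/12+o(1))n$ vertices of $X_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\eta>0$ and add $\lfloor\eta n\rfloor$ new vertices, each joined to $G$ according to $\varphi$. Theorem~\ref{thm:B}(b) gives $F(G)+\lfloor\eta n\rfloor t(\varphi)\le(1+\eta)^3n^3/15$. Letting $n\to\infty$ and then $\eta\to0$ proves the upper bound.

Now suppose that $t(\varphi)=(1/5+o(1))n^2$. Say that $u\in X_j$ \emph{votes} for $\varphi(u)+j$. We may pass to a subsequence along which the proportion of $X_j$ voting for $l$ has a limit $q_j(l)$. Note that $q_j(j)=0$.

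A non-funky edge between two classes is counted by $t(\varphi)$ exactly when its ends cast the same vote. An edge inside a class can be counted only if its ends cast different votes. Put $E_j=(1-\|q_j\|^2)/2$. Applying the upper bound inside each class and dividing by $(n/4)^2$, we get
\begin{equation}\label{eq:votes}
\frac{16}5\le\sum_{\{j,l\}}\langle q_j,q_l\rangle+\sum_j\min\{E_j,1/5\},
\end{equation}
where the first sum is over pairs of distinct indices. Let $\lambda=\sum_jq_j$ and
\[
M=\sum_{\{j,l\}}\langle q_j,q_l\rangle+\sum_jE_j=2+\tfrac12\|\lambda\|^2-\sum_j\|q_j\|^2 .
\]
After translating the indices, $\lambda(0)$ is the largest entry of $\lambda$. By~\eqref{eq:votes},
\begin{equation}\label{eq:M}
M\ge16/5\qquad\text{and}\qquad M-E_0\ge3 .
\end{equation}
Each entry of $\lambda$ is a sum of at most three nonzero terms, and the entries add up to $4$. Hence $M\le2+\|\lambda\|^2/6\le2+\frac23\lambda(0)$, so $\lambda(0)\ge9/5$.

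For $j\ne0$ let $h_j=1-q_j(0)$, and let $h=\sum_{j\ne0}h_j=3-\lambda(0)\le6/5$. We claim that $h=0$. For $l\ne0$ let $a_l=\sum_{j\ne0}q_j(l)$. These numbers also add up to $h$. Each has at most two nonzero terms, so $a_l^2/2\le\sum_{j\ne0}q_j(l)^2$. Therefore
\begin{align}
M-E_0&=\tfrac32+\tfrac12\Bigl\|\sum_{j\ne0}q_j\Bigr\|^2-\sum_{j\ne0}\|q_j\|^2+\sum_{l\ne0}q_0(l)a_l\notag\\
&\le3-h+\tfrac12h^2-\sum_{j\ne0}h_j^2+\sum_{l\ne0}q_0(l)a_l.\label{eq:key}
\end{align}
Let $q_0(l)=1-\kappa$ be the largest entry of $q_0$.

Suppose first that $\kappa\le1/5$. Then $E_0\le\kappa-\frac34\kappa^2\le0.17$. Since $q_l(l)=0$, we have $a_l\le h-h_l$. So the last sum in~\eqref{eq:key} is at most $(1-\kappa)(h-h_l)+\kappa h_l$. Also $\sum_{j\ne0}h_j^2\ge h_l^2+(h-h_l)^2/2$. Thus
\[
M-E_0\le3-\kappa h+(h-1+2\kappa)h_l-\tfrac32h_l^2 .
\]
If $h\le1-2\kappa$, this is at most $3$. Otherwise $3/5<h\le6/5$, and it is at most
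\[
3-\tfrac35\kappa+\tfrac16\left(\tfrac15+2\kappa\right)^2\le3+\tfrac1{150}.
\]
In both cases $M<16/5$, contrary to~\eqref{eq:M}.

Hence $\kappa>1/5\ge h/6$. Using $\sum_{j\ne0}h_j^2\ge h^2/3$ in~\eqref{eq:key} gives $M-E_0\le3-h(\kappa-h/6)$. By~\eqref{eq:M}, this forces $h=0$, which is~(i).

It follows that the edges not inside $X_0$ contribute $(3/16+o(1))n^2$ to $t(\varphi)$. So the restriction of $\varphi$ to $X_0$ again satisfies the hypothesis, now for $G[X_0]$. We may therefore apply~(i) repeatedly. Each application finds three quarters of the current set on which the three colors are equally frequent, up to $o(n)$, and continues in the remaining quarter. After $k$ applications inside $X_0$, each color has frequency within $4^{-k}+o(1)$ of $1/3$ on $X_0$. As $k$ is arbitrary, (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Let $G$ be near-extremal, take a partition from Lemma~\ref{lem:part}, and fix $0<\eps<1/100$. For $\delta>0$, let $Y$ be the set of vertices lying in fewer than $(1/5-\delta)n^2$ rainbow triangles. Every vertex lies in at most $(1/5+o(1))n^2$ of them by Lemma~\ref{lem:vertex}, and this is also the average. So $|Y|=o(n)$.

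Apply Lemma~\ref{lem:vertex} to the maps $u\mapsto\chi(uv)$, extended arbitrarily to $v$. It shows that we can fix $\delta$ so that, for large $n$, every $v\notin Y$ has an index $i(v)$ satisfying (i) and~(ii) with total error at most $\eps n$. If $v\notin X_{i(v)}$, then $v$ is on at least $n/4$ funky edges, so there are only $o(n)$ such vertices. Move each of them to $X_{i(v)}$, and delete $Y$. Now every vertex is on at most $2\eps n$ funky edges. Its degree in each color inside its own class is within $2\eps n$ of $n/12$.

Let $W$ be the number of funky edges that remain. We correct them one at a time, which preserves these degree bounds. Consider a funky edge $uv$ with $u\in X_i$ and $v\in X_j$. At most $4\eps n$ vertices $w$ send a funky edge to $u$ or $v$. Among the other vertices, one outside $X_i\cup X_j$ forms a rainbow triangle with $uv$ after the correction, but not before. A vertex $w\in X_i$ forms one before the correction only if $uw$ has the color $\chi(uv)+i+j$, and symmetrically for $w\in X_j$. So each correction gains at least
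\[
\left(\tfrac12-4\eps-o(1)\right)n-\left(\tfrac16+8\eps\right)n\ge\left(\tfrac13-13\eps\right)n
\]
rainbow triangles. Consequently
\[
F(G)\le F(n-|Y|)-\left(\tfrac13-13\eps\right)nW+\left(\tfrac15-\delta\right)n^2|Y| .
\]
Duplicating a vertex that lies in the most rainbow triangles shows that $F(m+1)\ge F(m)+3F(m)/m$. Hence $F(n)\ge F(n-|Y|)+(1/5-o(1))n^2|Y|$. For large $n$ we obtain
\begin{equation}\label{eq:final}
F(n)-F(G)\ge\left(\tfrac13-13\eps\right)nW+\tfrac\delta2n^2|Y|,
\qquad\text{while}\qquad \dist(G)\le W+n|Y| .
\end{equation}

If the first assertion of the theorem failed, there would be a sequence with $\dist(G)>0$ and $F(n)-F(G)=o(n\dist(G))$. This sequence is near-extremal, and it contradicts~\eqref{eq:final}.

If the second assertion failed, there would be a sequence of counterexamples with $F(n)-F(G)=o(n^2)$. Then~\eqref{eq:final} forces $Y=\emptyset$ and gives $F(n)-F(G)\ge(1/3-13\eps)n\dist(G)$. Since $\eps$ is arbitrary, this is again a contradiction.
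\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
The upper bound follows from Theorem~\ref{thm:stab}. For the lower bound, apply the preceding proof to extremal colorings, for which~\eqref{eq:final} gives $Y=\emptyset$ and $W=0$. Recolor one edge between two classes. This destroys $(1/2+o(1))n$ rainbow triangles and creates at least $(1/6-4\eps)n$.

Suppose that the new coloring had a partition with no funky edges and all classes of size at least $n/5$. Two vertices in one of its classes are distinguished by at most $2n/5$ vertices. Two vertices in different sets $X_i$ are distinguished by at least $(1/2-o(1))n$ vertices. So the two partitions coincide. This is impossible, because two colors now appear between two of the sets $X_i$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BBGL}
J.~Balogh, P.~Bradshaw, R.~I. Garcia and B.~Lidick\'y,
Density of rainbow triangles and properly colored $K_4$'s, arXiv:2511.21061.

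\bibitem{BHLPVY}
J.~Balogh, P.~Hu, B.~Lidick\'y, F.~Pfender, J.~Volec and M.~Young,
Rainbow triangles in three-colored graphs,
\emph{J. Combin. Theory Ser. B} 126 (2017), 83--113; arXiv:1408.5296.

\bibitem{CY}
T.-W. Chao and H.-H.~H. Yu,
Kruskal--Katona-type problems via the entropy method,
\emph{J. Combin. Theory Ser. B} 169 (2024), 480--506.

\bibitem{EH}
P.~Erd\H os and A.~Hajnal,
On Ramsey like theorems. Problems and results,
in \emph{Combinatorics (Oxford, 1972)}, 123--140.

\bibitem{HZ}
J.~Hou and H.~Zhao,
An Erd\H os--Hajnal conjecture on ordered rainbow triangles and its applications, arXiv:2612.24637.

\bibitem{LMP}
B.~Lidick\'y, C.~Mattes and F.~Pfender,
$C_5$ is almost a fractalizer, arXiv:2102.06773.

\bibitem{R}
A.~A. Razborov, Flag algebras, \emph{J. Symbolic Logic} 72 (2007), 1239--1282.

\end{thebibliography}

\appendix

\section{The computation in Section~\ref{sec:small}}\label{app}

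For $n=5$, writing $p=3y-2x+4$, we have $R=756yz+18p^2+18p\xi+13\xi^2\ge0$.

For the other orders, first suppose that $yz=0$. For fixed $x$, both $R(x,y,0)$ and $R(x,0,z)$ are convex quadratics in one variable. Evaluating them at the integers around their minima gives the table below. It shows $-R$ at every triple with $yz=0$, $x+y+z\le n-2$ and $R<0$.
{\small
\[
\begin{array}{r|c|rrrrrrr|l}
&&\multicolumn{7}{c|}{z=0}&y=0,\ z\ge1\\
n&x&y=0&1&2&3&4&5&6&(x,z):\ -R\\\hline
6&3&444&483&&&&&&(2,1):156,\quad(3,1):72\\\hline
7&3&150&450&516&&&&&(3,1):72\\
&4&&264&&&&&&\\\hline
9&4&&291&348&171&&&&(2,3):156,\quad(3,2):324\\
&5&228&483&504&&&&&(4,1):348\\\hline
10&4&&172&310&250&&&&(1,5):22,\quad(2,3):66\\
&5&348&615&684&555&&&&(3,2):204,\quad(4,1):298\\\hline
11&5&126&501&678&657&438&&&\\
&6&&262&370&280&&&&\\\hline
13&6&&280&370&262&&&&(3,4):1,\quad(4,3):144\\
&7&309&528&549&372&&&&(5,2):243,\quad(6,1):298\\\hline
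14&6&&&&60&&&&(3,5):21,\quad(6,1):24\\
&7&75&462&651&642&435&30&&\\\hline
15&7&&&&255&462&435&174&(0,9):24,\quad(1,8):162\\
&&&&&&&&&(2,7):156,\quad(3,6):6
\end{array}
\]
}%
Each entry is at most the bound that Lemma~\ref{lem:parity} gives for that triple. Recall that $s=1$ for $n=6,7,9,15$ and $s=2$ for $n=10,11,13,14$.

Now suppose that $y,z\ge1$. Then
\[
R(x,y,z)-R(x,0,z)=
\begin{cases}
y(117y+36x+900z-B)&\text{if }s=1,\\
y(99y+69x+864z-B)&\text{if }s=2.
\end{cases}
\]
This difference is positive unless $z=1$ and either $n=15$ or $(n,x)=(14,0)$. In those cases it is at least $-288$, whereas $R(x,0,1)>1400$. At each pair $(x,z)$ in the last column of the table, the difference exceeds $350$, and $R(x,0,z)\ge-348$. Hence $R(x,y,z)\ge0$ whenever $y,z\ge1$.

\end{document}
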